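\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\newcommand{\E}{\mathbb E}
\newcommand{\Or}{\mathcal O}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}

\title{\bf Lower bounds for broadcast encryption\\ in the random oracle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a broadcast encryption scheme a single ciphertext can be read by all users
except $r$ revoked ones, who may pool their keys. Pairings give ciphertexts
whose length does not depend on $r$. In the known schemes built from hash
functions the length is linear in $r$ up to logarithmic factors. This was
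known to be necessary only for schemes of a prescribed combinatorial form.

We prove lower bounds in the random oracle model with no assumption on the form
of keys or ciphertexts. Let $L$ bound the size of the scheme, and let decryption
make $q$ oracle calls. Then either the ciphertexts have
$\Omega\bigl(r/((q+1)\log L)^2\bigr)$ bits, or the scheme can be broken with
$L^{O(q+1)}$ queries. Thus the subset difference scheme of Naor, Naor and
Lotspiech is optimal up to polylogarithmic factors among the schemes that
decrypt with polylogarithmically many calls and resist quasi-polynomial attacks.

If key generation does not call the oracle, the bound is $\Omega(r/\log^2L)$ for
every $q$, and the attack makes only the queries of one decryption. Both results
follow from an information theoretic theorem: when ciphertexts are short, some
coalition of revoked users can forge a working key. The theorem also applies to
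on-line secret sharing.
\end{abstract}

\section{Introduction}\label{sec:intro}

Broadcast encryption was introduced by Berkovits \cite{Ber} and by Fiat and Naor
\cite{FN}. A center gives a key to each of $n$ users once and for all. Later it
chooses a set $R$ of at most $r$ \emph{revoked} users and broadcasts a ciphertext.
Everybody outside $R$ must be able to decrypt it, while the members of $R$
together must learn nothing about the message. The set $R$ is public, and its
description is not counted in the ciphertext. The basic question is how short the
ciphertext can be when the keys have reasonable size.

The answer seems to depend on the tools. Using pairings, Boneh, Gentry and Waters
\cite{BGW} need only a constant number of group elements. Using a pseudorandom
generator, the subset difference scheme of Naor, Naor and Lotspiech \cite{NNL}
sends the message under at most $2r-1$ keys, and a user decrypts with $O(\log n)$
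calls to the generator. With keys of polynomial size, no scheme based on such
symmetric primitives is known to save more than logarithmic factors. It is
natural to ask whether this is inherent.

Lower bounds were proved by Luby and Staddon \cite{LS}, in \cite{NNL}, and by
Austrin and Kreitz \cite{AK}. They concern schemes in which the center
encrypts the message separately under keys that the users store or derive. They
do not apply when keys and hash values are combined in other ways. For
unconditionally secure schemes, Blundo and Cresti \cite{BC} determined the key
size when the ciphertext is as short as possible, and constructions with longer
ciphertexts are given in \cite{BMS,WS}. The black-box separation of Katz and
Yerukhimovich \cite{KY} concerns superpolynomially many users, not the
length of the ciphertext.

Since the work of Impagliazzo and Rudich \cite{IR}, the standard way to study all
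black-box uses of a symmetric primitive has been to replace it by a
\emph{random oracle}. The parties may compute whatever they like, and only their
queries are counted. We know of no earlier lower bound in this model which shows
that the ciphertext must grow polynomially with $r$.

\subsection{On-line secret sharing}

Our starting point is the on-line secret sharing model of Csirmaz and Tardos
\cite{CT}. There the dealer must fix each share when its owner arrives, knowing
only the qualified sets among the participants seen so far. Their strongest lower
bounds come from a star with $d$ edges and $m$ further isolated vertices. By
\cite[Theorem 5.3]{CT} some share must be more than $d-d^3/(2m)$ times as long as
the secret. On $n$ vertices this gives a bound of order $\sqrt n$.

The star is a broadcast problem. Suppose its center arrives last. The dealer
cannot tell leaves from isolated vertices until then, so the earlier shares are
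user keys. The share of the center is a ciphertext, and the isolated vertices are
the revoked users. The proof in \cite{CT} exploits the symmetry of the early
participants by means of Shannon's inequalities. We also exploit this symmetry,
but we apply it to exponentially many imaginary ciphertexts.

\subsection{Our contribution}

We write $\beta$ for the length of the encryption of one bit, and $q$ for the
number of oracle queries made in decryption. The \emph{size} $L$ of a scheme is a
common upper bound on the number of users, on the length of keys, queries and
answers, and on the number of queries of each algorithm. Logarithms are to base
$2$. Precise definitions are in Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ with the following property. Suppose a broadcast
encryption scheme of size $L$ can revoke any $r$ users, decrypts with $q$ oracle
queries, and has ciphertext length
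\[
  \beta\le\frac{\delta r}{(q+1)^2\log^2L}.
\]
Then an attack of cost $L^{O(q+1)}$ finds the encrypted bit with probability at
least $0.9$.
\end{theorem}

Key generation and encryption may use the oracle in any way. For constant $q$ the
attack has polynomial cost, and for polylogarithmic $q$ it has quasi-polynomial
cost. In the subset difference scheme $q=O(\log n)$, and a one-bit message needs
only a nonce and one bit for each of the $2r-1$ keys. So once $r$ exceeds the
length of the nonce, that scheme is optimal up to a polylogarithmic factor in this
whole class. More generally, let $L$ be polynomial in the security parameter
$\kappa$ and let $q=\kappa^{o(1)}$. Then subexponential security requires
$\beta\ge r/\kappa^{o(1)}$.

The dependence on $q$ disappears when the keys have little to do with the oracle.

\begin{theorem}\label{thm:free}
There is a constant $\delta>0$ with the following property. Suppose a scheme of
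size $L$ can revoke any $r$ users, its key generation reads at most $\gamma$ bits
from the oracle, and
\[
  \beta+\gamma\le\frac{\delta r}{\log^2L}.
\]
Then an attack that sees only the challenge ciphertext and makes at most $q$
queries finds the encrypted bit with probability at least $0.9$.
\end{theorem}

In particular, if the keys are independent of the oracle, then no amount of hashing
in encryption and decryption brings the ciphertext below $\Omega(r/\log^2L)$.
The case $\gamma=q=0$ is that of unconditional security.

The two theorems leave one case open. They do not exclude a scheme whose keys
depend heavily on the oracle and whose decryption makes so many queries that
$L^{O(q)}$ exceeds the cost of brute force.

Both theorems are derived from the following statement, which mentions no oracle.
For positive integers $g$ and $\Delta$, let $\mathcal D_{g,\Delta}$ be this
distribution on sets of users. Draw $g$ lists, each consisting of $\Delta$
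independent uniform users. Keep each list with probability $1/2$, and take the set
of users that occur on the kept lists. We write $X_R$ for $(X_i)_{i\in R}$.

\begin{theorem}\label{thm:forge}
Let $X=(X_1,\dots,X_n)$ be finite random variables with $\Ent(X_i)\le h$ for all
$i$. For each set $R$ of at most $g\Delta$ users let $Z_R$ be a finite random
variable, jointly distributed with $X$, such that $\Inf(X;Z_R)\le\beta$. Let
$\tau$ be a function with values $0$ and $1$, and put
\[
   a=\Pr[\tau(u,X_u,Z_R)=1],
\]
where $R$ is drawn from $\mathcal D_{g,\Delta}$ and $u$ is an independent uniform
user. Then there are a fixed set $R$ with $|R|\le g\Delta$, a fixed user $u$, and a
randomized function $f$ such that
\[
   \Pr[\tau(u,f(X_R),Z_R)=1]\ \ge\ a-\sqrt{g\beta/\Delta}-\sqrt{h/2^g}.
\]
\end{theorem}

Here $X_i$ plays the role of a key, $Z_R$ of a ciphertext together with its
plaintext, and $\tau$ tests whether a key decrypts correctly. The conclusion is
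that $R$ can forge a key which is almost as good as a real one. The hypothesis
limits only the \emph{information} that $Z_R$ carries about the keys. We can
therefore put an entire random oracle into $Z_R$ at no cost, provided it is
independent of $X$.

Several ingredients of the proofs are known. Resampling a variable given some
others is the copying technique of Zhang and Yeung \cite{ZY}. Lemma~\ref{lem:copy}
uses the bound on generalization error by mutual information due to Russo and Zou
\cite{RZ} and Xu and Raginsky \cite{XR}. Learning a hidden state by an entropy
count appears in Naor and Rothblum \cite{NR}. Collecting frequent queries by
repeated executions goes back to \cite{IR}.

Finally, Theorem~\ref{thm:free} has the following consequence for the star. It
concerns the length of shares for a one-bit secret, whereas the bound of \cite{CT}
holds for secrets of any length.

\begin{corollary}\label{cor:star}
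Let $G$ consist of a star with $m\ge2$ edges and $m$ isolated vertices. Every
on-line scheme realizing $G$ with a uniform one-bit secret has a share of
$\Omega(m/\log^2m)$ bits, although off-line one bit suffices.
\end{corollary}

\subsection{Organization}

Section~\ref{sec:def} gives an example and the definitions.
Section~\ref{sec:forge} proves Theorem~\ref{thm:forge}. In Section~\ref{sec:free}
we deduce Theorem~\ref{thm:free} and Corollary~\ref{cor:star}.
Section~\ref{sec:main} deals with arbitrary key generation and proves
Theorem~\ref{thm:main}. Section~\ref{sec:concl} lists open problems.

\section{Broadcast encryption schemes}\label{sec:def}

\subsection{An example}

The following folklore scheme can revoke any set of users. It uses an oracle $\Or$
with one-bit answers.

\begin{center}\fbox{\parbox{0.9\textwidth}{\slshape
Split the users into blocks of at most $k$. For every nonempty subset $B$ of a
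block, choose a random $\kappa$-bit string $K_B$ and give it to the members of $B$.

To encrypt the bit $b$, choose and send a random $\kappa$-bit nonce $\nu$. For
each block whose set $B$ of non-revoked members is nonempty, send
$b\oplus\Or(K_B,\nu)$.}}\end{center}

A user stores at most $2^{k-1}$ strings and decrypts with one query. The revoked
users hold none of the strings that were used. The ciphertext has at most
$\kappa+\lceil n/k\rceil$ bits, and $k=\lceil\log n\rceil$ keeps the size
polynomial. So for $r=n$ and constant $q$ our lower bounds are within a logarithmic
factor of the truth, apart from the nonce.

\subsection{Formal definition}

Let $r\le n\le L$, $q\le L$ and $L\ge2$. Let $D$ be the set of binary strings of
length at most $L$. The oracle $\Or$ is a uniformly random function from $D$ to the
binary strings of some fixed length, which is at most $L$. A \emph{scheme of size
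$L$} consists of three oracle algorithms.
\begin{itemize}
\item $\Setup$ is randomized and makes at most $L$ queries. It outputs a master key
and user keys $k_1,\dots,k_n\in\{0,1\}^L$.
\item $\Enc$ is randomized and stateless, and makes at most $L$ queries. From the
master key, a set $R$ of at most $r$ users and a bit $b$ it produces a ciphertext
$c\in\{0,1\}^\beta$, where $\beta\ge1$.
\item $\Dec(i,k,R,c)$ is deterministic, makes at most $q$ queries on every input,
and outputs a bit.
\end{itemize}
We require that for every such $R$, every $i\notin R$ and uniform $b$, the output
$\Dec(i,k_i,R,c)$ equals $b$ with probability at least $0.99$. Public parameters
and random bits for decryption can be included in the keys.

An \emph{attack} names a set $R$ of at most $r$ users in advance and receives their
keys. It may query the oracle, and it may request encryptions of bits of its
choice for revoked sets of its choice. It then receives the \emph{challenge}, an
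encryption of a uniform bit $b$ with $R$ revoked, and tries to output $b$. Its
\emph{cost} is the number of its oracle queries plus the number of encryptions it
requests. Its computation is not restricted. This is a weak form of the usual
chosen plaintext attack, so our bounds hold for the stronger security notions too.

Entropy $\Ent$ and mutual information $\Inf$ are measured in bits. We use
Hoeffding's lemma and inequality, Pinsker's inequality, and the Donsker--Varadhan
inequality $\E_P\,\varphi\le D(P\|Q)+\ln\E_Q\,e^\varphi$, where the divergence
$D(P\|Q)$ is in nats. All of them can be found in \cite{BLM}.

\section{Forging a key}\label{sec:forge}

In this section $X$, $Z_R$ and $\tau$ are as in Theorem~\ref{thm:forge}.

We shall build a sequence of $2^g$ imaginary ciphertexts with two properties.
First, a typical real key passes the test on a typical entry. Second, the part of
the sequence before an entry could have been produced by the users revoked in that
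entry. A key has entropy at most $h$, so most entries reveal almost nothing new
about it. For such an entry, a key guessed from the preceding part works as well as
the real one.

Let $Y$ be jointly distributed with $X$, and let $V$ be a set of users. A
\emph{$V$-copy} of $Y$ is a variable $Y'$ drawn, with fresh randomness, from the
conditional distribution of $Y$ given $X_V$. Thus $(X_V,Y')$ has the same
distribution as $(X_V,Y)$, and $Y'$ depends on $X$ only through $X_V$. If $Y$ is a
sequence, then each entry of its $V$-copy is a $V$-copy of the corresponding entry.
Define the \emph{accuracy} of $Y$ as
\[
   \acc(Y)=\frac1n\sum_{i=1}^n\Pr[\tau(i,X_i,Y)=1].
\]
Copying over a random set loses accuracy only when it also loses information.

\begin{lemma}\label{lem:copy}
Let $A$ be a fixed set of users. Let $U=(v_1,\dots,v_\Delta)$ be a list of
independent uniform users, independent of $(X,Y)$. Given $U$, put
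$V=A\cup\{v_1,\dots,v_\Delta\}$ and let $Y'$ be a $V$-copy of $Y$. Then
$\Inf(X;Y')\le\Inf(X;Y)$, and
\[
   \acc(Y')\ge\acc(Y)-\sqrt{\frac{\Inf(X;Y)-\Inf(X;Y')}{\Delta}} .
\]
All quantities here refer to the experiment in which $U$ is random.
\end{lemma}

\begin{proof}
The triples $(U,X_V,Y')$ and $(U,X_V,Y)$ have the same distribution, and $Y'$ is
independent of $X$ given $(U,X_V)$. Therefore
\[
  \Inf(U,X;Y')=\Inf(U,X_V;Y')=\Inf(U,X_V;Y)\le\Inf(U,X;Y)=\Inf(X;Y).
\]
Put $\iota=\Inf(U;X,Y')$. As $U$ is independent of $X$, we have
\begin{equation}\label{eq:iota}
   0\le\iota=\Inf(U;Y'\mid X)=\Inf(U,X;Y')-\Inf(X;Y')\le\Inf(X;Y)-\Inf(X;Y').
\end{equation}
This gives the first claim. For the second, let
\[
  \psi(U,x,y)=\frac1\Delta\sum_{j=1}^\Delta\tau(v_j,x_{v_j},y)
              -\frac1n\sum_{i=1}^n\tau(i,x_i,y).
\]
Evaluate $\psi$ at $(U,X,Y')$. The first average depends only on $(U,X_V,Y')$, so
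its expectation does not change when $Y'$ is replaced by $Y$. Since $U$ is
independent of $(X,Y)$, that expectation is $\acc(Y)$. Hence
\[
   \E\,\psi(U,X,Y')=\acc(Y)-\acc(Y').
\]
For fixed $x$ and $y$, Hoeffding's lemma gives
$\E_U\,e^{\lambda\psi(U,x,y)}\le e^{\lambda^2/(8\Delta)}$. Apply the
Donsker--Varadhan inequality to the joint distribution of $U$ and $(X,Y')$ and to
the product of these two marginals. For every $\lambda>0$ we get
\[
   \lambda\,\E\,\psi(U,X,Y')\le\iota\ln2+\frac{\lambda^2}{8\Delta}.
\]
Optimizing $\lambda$ bounds the expectation by
$\sqrt{\iota\ln2/(2\Delta)}\le\sqrt{\iota/\Delta}$. Now use (\ref{eq:iota}).
\end{proof}

Next we define the sequence. Fix lists $U_1,\dots,U_g$ of $\Delta$ users each. For
$J\subseteq\{1,\dots,g\}$ let $R(J)$ be the set of users that occur in some
$U_\ell$ with $\ell\in J$. For $0\le\ell\le g$ and
$J\subseteq\{\ell+1,\dots,g\}$ we define a random sequence $W(\ell,J)$ of length
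$2^\ell$, jointly distributed with $X$.

\begin{center}\fbox{\parbox{0.9\textwidth}{\slshape
$W(0,J)$ has the single entry $Z_{R(J)}$.

For $\ell\ge1$, the first half of $W(\ell,J)$ is an $R(J\cup\{\ell\})$-copy of
$W(\ell-1,J)$. The second half is $W(\ell-1,J\cup\{\ell\})$. The two halves are
drawn independently given $X$.}}\end{center}

We index the entries of $W(\ell,J)$ by the sets $K\subseteq\{1,\dots,\ell\}$. The
entry $K$ lies in the second half if and only if $\ell\in K$, and within its half
it has index $K\setminus\{\ell\}$.

\begin{lemma}\label{lem:past}
Let $Y$ be the entry $K$ of $W(\ell,J)$, and let $P$ be the sequence of the entries
before it. Put $R=R(J\cup K)$. There is a randomized function $\pi$ such that
\[
   (X_{R(J)},\,P,\,Y)\quad\text{and}\quad(X_{R(J)},\,\pi(X_R),\,Z_R)
\]
have the same distribution. The randomness of $\pi$ is independent of $(X,Z_R)$.
\end{lemma}

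\begin{proof}
We use induction on $\ell$. For $\ell=0$ the sequence $P$ is empty and $Y=Z_R$.
Let $\ell\ge1$ and put $V=R(J\cup\{\ell\})$, so that $R(J)\subseteq V$.

If $\ell\notin K$, then $P$ and $Y$ lie in the first half. The first half has the
same joint distribution with $X_V$, and hence with $X_{R(J)}$, as $W(\ell-1,J)$ has.
So the claim for $W(\ell-1,J)$ applies unchanged.

If $\ell\in K$, write $P=(P_1,P_2)$, where $P_1$ is the whole first half. Apply the
induction hypothesis to $W(\ell-1,J\cup\{\ell\})$. It shows that $(X_V,P_2,Y)$ is
distributed as $(X_V,\pi_2(X_R),Z_R)$ for some randomized function $\pi_2$. The half
$P_1$ is a randomized function $\pi_1$ of $X_V$, whose randomness is independent of
$X$ and of the second half. Since $V\subseteq R$, we can take
$\pi(X_R)=(\pi_1(X_V),\pi_2(X_R))$.
\end{proof}

Let $Y^K$ denote the entry $K$ of the full sequence $W(g,\emptyset)$, and let $P^K$
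denote the part before it.

\begin{lemma}\label{lem:acc}
If the lists $U_1,\dots,U_g$ and the set $K\subseteq\{1,\dots,g\}$ are chosen
uniformly and independently, then $\E\,\acc(Y^K)\ge a-\sqrt{g\beta/\Delta}$.
\end{lemma}

\begin{proof}
Fix $K$ and the lists $U_\ell$ with $\ell\in K$. Let $\ell_1<\dots<\ell_m$ be the
indices outside $K$, and put $A_j=R(K\cap\{\ell_j+1,\dots,g\})$. These sets are now
fixed. Unfolding the recursion shows that, as far as its joint distribution with
$X$ is concerned, $Y^K$ is obtained from $Y_0=Z_{R(K)}$ by $m$ successive copies.
The $j$th copy $Y_j$ is taken over $A_j$ together with the users of $U_{\ell_j}$.

Now regard $U_{\ell_1},\dots,U_{\ell_m}$ as random. The pair $(X,Y_{j-1})$ is
independent of $U_{\ell_j}$. In the construction, $Y_j$ is drawn from a conditional
distribution that depends on the value $w$ of the earlier lists
$U_{\ell_1},\dots,U_{\ell_{j-1}}$. These lists are independent of $(X,U_{\ell_j})$,
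so for every set $V$,
\[
  \sum_w\Pr[w]\,\Pr[Y_{j-1}=y\mid X_V,w]=\Pr[Y_{j-1}=y\mid X_V].
\]
Thus, after averaging over the earlier lists, $Y_j$ arises from $Y_{j-1}$ exactly
as in Lemma~\ref{lem:copy}.

Put $I_j=\Inf(X;Y_j)$. Then $\beta\ge I_0\ge\dots\ge I_m\ge0$, and by the
Cauchy--Schwarz inequality
\[
  \acc(Y_0)-\acc(Y_m)\le\sum_{j=1}^m\sqrt{\frac{I_{j-1}-I_j}{\Delta}}
  \le\sqrt{\frac{g\beta}{\Delta}} .
\]
Finally, average over $K$ and the lists that were fixed. The set $R(K)$ has
distribution $\mathcal D_{g,\Delta}$, so the average of $\acc(Y_0)$ is $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forge}]
By Lemma~\ref{lem:acc} we can fix the lists and a user $u$ so that the numbers
$p_K=\Pr[\tau(u,X_u,Y^K)=1]$ have average at least $a-\sqrt{g\beta/\Delta}$.

For each $K$, draw $X^K$ with fresh randomness from the conditional distribution of
$X_u$ given $P^K$. Put $p'_K=\Pr[\tau(u,X^K,Y^K)=1]$. The divergence of
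$(P^K,X_u,Y^K)$ from $(P^K,X^K,Y^K)$, measured in bits, is
$\iota_K=\Inf(X_u;Y^K\mid P^K)$. Pinsker's inequality gives
$p_K-p'_K\le\sqrt{\iota_K}$. By the chain rule,
\[
   \sum_K\iota_K=\Inf\bigl(X_u;W(g,\emptyset)\bigr)\le h.
\]
So the average of $\sqrt{\iota_K}$ over the $2^g$ sets $K$ is at most
$\sqrt{h/2^g}$. Hence some $K$ satisfies
\[
   p'_K\ge a-\sqrt{g\beta/\Delta}-\sqrt{h/2^g}.
\]
Let $R=R(K)$, and let $\pi$ be given by Lemma~\ref{lem:past} for $\ell=g$ and
$J=\emptyset$. The function $f$ first computes $\pi(X_R)$. It then samples from the
conditional distribution of $X_u$ given that $P^K$ has this value. The pair
$(\pi(X_R),Z_R)$ is distributed as $(P^K,Y^K)$, so $(f(X_R),Z_R)$ is distributed as
$(X^K,Y^K)$. The test therefore succeeds with probability $p'_K$.
\end{proof}

\section{Keys that hardly depend on the oracle}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
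Let $X_i=k_i$ and $Z_R=(R,c,b,\Or)$. Here $c$ is an encryption of a uniform bit $b$
with $R$ revoked, and $\Or$ is the complete table of the oracle. The keys are a
function of the coins of $\Setup$ and of the at most $\gamma$ bits it reads. The
coins are independent of $\Or$, so $\Inf(X;\Or)\le\gamma$. Thus for every fixed $R$,
\[
   \Inf(X;Z_R)=\Inf(X;\Or)+\Inf(X;c,b\mid\Or)\le\gamma+\beta+1 .
\]
Let $\tau(i,k,(R,c,b,F))=1$ if $\Dec(i,k,R,c)$ returns $b$ when run with the function
$F$ as its oracle. Choose
\[
   h=L,\qquad g=\lceil\log(10^4L)\rceil,\qquad\Delta=10^4g(\beta+\gamma+1).
\]
If $\delta$ is small enough, the hypothesis gives $g\Delta\le r/100$. Then all the
sets in question can be revoked, and a uniform user belongs to $R$ with probability
at most $0.01$. Hence $a\ge0.98$.

Both square roots in Theorem~\ref{thm:forge} are at most $0.01$. We obtain $R$, $u$
and $f$ for which the test succeeds with probability at least $0.96$. They depend
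only on the description of the scheme, and evaluating $f$ takes no oracle query.
The attack names $R$, computes $k=f(X_R)$, and outputs $\Dec(u,k,R,c)$, run with the
real oracle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Suppose every share has at most $\beta$ bits, where $1\le\beta\le m$. Let the center
arrive last. The first $2m$ participants span no edge, so they receive fixed random
variables $\xi_1,\dots,\xi_{2m}$, which together are independent of the secret. Any
$m$ of these participants may turn out to be the leaves. Let $\xi_T$ be the share of
the center when the set of leaves is $T$.

We define a broadcast scheme without an oracle, with $n=r=L=m$. The master key is
$(\xi_1,\dots,\xi_{2m})$, and user $i\le m$ gets $\xi_i$. To encrypt $b$ with $R$
revoked, put
\[
   T=(\{1,\dots,m\}\setminus R)\cup\{m+1,\dots,m+|R|\}.
\]
Draw the ciphertext from the distribution of $\xi_T$ conditioned on the master key
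and on the secret being $b$.

Every user outside $R$ is adjacent to the center and recovers $b$. The center and
$R$ form an unqualified set, so the ciphertext and the keys of $R$ are independent
of $b$. Theorem~\ref{thm:free} with $\gamma=q=0$ now gives
$\beta>\delta m/\log^2m$.
\end{proof}

\section{Arbitrary key generation}\label{sec:main}

In general the keys carry a lot of information about the oracle, and the table of
$\Or$ cannot be put into $Z_R$. We repair this in three steps. We first enlarge
each key by the oracle values that its owner uses often. We then erase from the
oracle all values that have been used so far, and apply Theorem~\ref{thm:forge}.
The forged key works with the modified oracle, which the attacker does not have. In
the last step the attacker learns a good enough substitute for it.

Throughout the section we put
\[
  N_0=(300L^2+1)^{100q+1},\quad h=4L^2N_0,\quad
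  g=\lceil\log(10^4h)\rceil,\quad\Delta=10^4g(\beta+1).
\]
Then $g=O((q+1)\log L)$. If $\delta$ is small enough, the hypothesis of
Theorem~\ref{thm:main} gives $g\Delta\le r/100$.

Run $\Setup$ once. A \emph{session} draws a set $R$ from $\mathcal D_{g,\Delta}$ and
a uniform bit, encrypts the bit with $R$ revoked, and lets every user run $\Dec$ on
the result. Given the oracle and the output of $\Setup$, sessions are independent
and identically distributed.

Let $\Sigma_t$ be the set of points queried by $\Setup$ or in the first $t$ sessions.
Let $\Sigma_{i,t}\subseteq\Sigma_t$ be the set of points queried by user $i$ in these
sessions. For $t\ge1$,
\[
   |\Sigma_t|\le L+t(L+nq)\le3L^2t .
\]
The next lemma finds a moment at which a user is unlikely to query a point that
somebody has used but he has not.

\begin{lemma}\label{lem:gap}
There is an $N$ with $1\le N\le N_0$ such that, in a further session, a uniform user
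$u$ queries a point of $\Sigma_N\setminus\Sigma_{u,N}$ with probability at most
$0.02$.
\end{lemma}

\begin{proof}
Consider $N_0$ sessions and one extra session. Let $Q$ be the set of points queried
by $u$ in the extra session. The function $e(t)=\E\,|Q\cap\Sigma_t|$ is
nondecreasing and lies between $0$ and $q$. Put $t_j=(300L^2+1)^j$ for
$0\le j\le100q+1$. One of the $100q+1$ differences $e(t_{j+1})-e(t_j)$ is at most
$0.01$. For this $j$ let $t=t_j$ and $N=t_{j+1}$. Then $Q$ meets
$\Sigma_N\setminus\Sigma_t$ with probability at most $0.01$.

Now condition on $u$, the oracle, the run of $\Setup$ and the first $t$ sessions.
This fixes $\Sigma_t$. The sessions $t+1,\dots,N$ and the extra session are still
independent and identically distributed. For a fixed point $w$, consider the event
that $u$ queries $w$ in the extra session and in none of the other $N-t$. By symmetry
its probability is at most $1/(N-t+1)$. So $Q$ meets
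$\Sigma_t\setminus\Sigma_{u,N}$ with probability at most
\[
   \frac{|\Sigma_t|}{N-t}\le\frac{3L^2t}{300L^2t}=0.01 .\qedhere
\]
\end{proof}

Fix this $N$, and write $\Sigma=\Sigma_N$. Define the \emph{enlarged key}
$X_i=(k_i,T_i)$, where $T_i$ is the restriction of $\Or$ to $\Sigma_{i,N}$. The table
$T_i$ has at most $qN$ entries, so
\[
   \Ent(X_i)\le L+(2L+1)qN\le h .
\]
Let $\rho$ be a uniformly random function with the same domain and range as $\Or$,
independent of everything else. For $F\subseteq D$ let $\Or_F$ be the function that
agrees with $\rho$ on $F$ and with $\Or$ outside $F$.

For a pair $x=(k,T)$ and a function $\Phi$, let $\Dec^{\Phi}(i,x,R,c)$ denote the
following run of $\Dec(i,k,R,c)$. Queries in the domain of $T$ are answered from $T$,
and all other queries are answered by $\Phi$.

\begin{lemma}\label{lem:fake}
There are a set $R$ of at most $r$ users, a user $u$ and a randomized function $f$
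such that
\[
   \Pr\bigl[\Dec^{\Or_\Sigma}(u,f(X_R),R,c)=b\bigr]\ge0.94 .
\]
Here $c$ is a fresh encryption of a uniform bit $b$ with $R$ revoked, made with the
true oracle $\Or$.
\end{lemma}

\begin{proof}
Condition on all the random choices and all the query--answer pairs of $\Setup$ and
of the $N$ sessions. This determines $X$ and $\Sigma$, and it leaves $\Or$ uniform
outside $\Sigma$. So $\Or_\Sigma$ is uniform under this conditioning, and hence it is
independent of $X$. With $Z_R=(R,c,b,\Or_\Sigma)$ we get, for every fixed $R$,
\[
   \Inf(X;Z_R)=\Inf(X;c,b\mid\Or_\Sigma)\le\beta+1 .
\]
Let $\tau(i,x,(R,c,b,\Phi))=1$ if $\Dec^\Phi(i,x,R,c)=b$.

Draw $R$ from $\mathcal D_{g,\Delta}$ and let $u$ be uniform. The honest run of $u$ on
$c$ is then his run in a further session. It returns $b$ with probability at least
$0.98$, since $u\in R$ has probability at most $0.01$. The run
$\Dec^{\Or_\Sigma}(u,X_u,R,c)$ gets true answers on $\Sigma_{u,N}$ and outside
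$\Sigma$. It therefore coincides with the honest run unless the honest run queries a
point of $\Sigma\setminus\Sigma_{u,N}$. By Lemma~\ref{lem:gap}, $a\ge0.96$.

Both square roots in Theorem~\ref{thm:forge} are at most $0.01$, and the lemma
follows.
\end{proof}

The attacker can compute $X_R$. He does not know $\Sigma$, because he cannot see which
points the center and the other users have queried. He finds a replacement for
$\Sigma$ by testing all candidates on known plaintexts. There are exponentially many
candidates, but on one ciphertext they lead to at most $2^q$ different runs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$, $u$ and $f$ from Lemma~\ref{lem:fake}. Put $s=3L^2N$ and
$M=10^4\bigl((L+1)s+10\bigr)$. The attack names $R$ and proceeds as follows.

\begin{center}\fbox{\parbox{0.9\textwidth}{\slshape
1. Request $N$ encryptions of uniform bits, with revoked sets drawn independently
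from $\mathcal D_{g,\Delta}$. Run $\Dec$ on each of them for every user in $R$, and
so obtain $X_R$.

2. Compute $x=f(X_R)$ and choose $\rho$.

3. Request $M$ encryptions of uniform bits with $R$ revoked. Among all
$F\subseteq D$ with $|F|\le s$, choose one for which $\Dec^{\Or_F}(u,x,R,\cdot)$
decrypts the largest number of them correctly.

4. On the challenge $c$, output $\Dec^{\Or_F}(u,x,R,c)$.}}\end{center}

We first bound the cost. Step~1 uses $N$ encryptions and at most $nqN$ queries. In
Step~3, follow the run of $\Dec$ on one ciphertext. At each query $w$ outside the
table of $x$, branch into the two answers $\rho(w)$ and $\Or(w)$. The resulting tree
has fewer than $2^q$ branching points, each costing one oracle query, and it contains
the run for every $F$. So Step~3 costs at most $M(2^q+1)$. Step~4 costs at most $q$.
As $N\le N_0$, the total is $L^{O(q+1)}$.

We turn to the success probability. The encryptions of Step~1 are those of $N$
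sessions. The runs of the users outside $R$ are not carried out, but they are
determined by the keys, the ciphertexts and the oracle. So $\Sigma$ is well defined,
$|\Sigma|\le s$, and all variables have the joint distribution of
Lemma~\ref{lem:fake}.

Condition on the oracle, the run of $\Setup$, and Steps 1 and 2. Let $p_F$ be the
conditional probability that $\Dec^{\Or_F}(u,x,R,\cdot)$ is correct on a fresh
encryption of a uniform bit with $R$ revoked. By Lemma~\ref{lem:fake},
$\E\,p_\Sigma\ge0.94$.

Under this conditioning, the $M$ encryptions of Step~3 and the challenge are
independent and identically distributed. There are at most
$(|D|+1)^s=2^{(L+1)s}$ candidates $F$. By Hoeffding's inequality, the probability
that the observed success rate of some candidate differs from $p_F$ by more than
$0.01$ is at most
\[
   2^{(L+1)s}\cdot2e^{-2M/10^4}<0.01 .
\]
Otherwise the chosen $F$ satisfies $p_F\ge p_\Sigma-0.02$, because $\Sigma$ is one of
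the candidates. The attack therefore succeeds with probability at least
$0.94-0.02-0.01>0.9$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that a random oracle does not give broadcast encryption with
ciphertexts much shorter than the number of revoked users. This holds for all
schemes with cheap decryption, and for all schemes whose keys hardly depend on the
oracle. No assumption was made on how keys and oracle values are combined.

The main open problem is to remove the dependence on $q$ from
Theorem~\ref{thm:main}. It enters twice. Lemma~\ref{lem:gap} examines about $100q$
scales of frequency in order to find one that decryption rarely meets, and Step~3 of
the attack explores $2^q$ runs. A polynomial attack for every $q$ would rule out all
black-box constructions of succinct broadcast encryption from one-way functions.

For constant $q$ and $r=n$, a factor $\log L$ separates our bounds from the example in
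Section~\ref{sec:def}. It comes from Lemma~\ref{lem:acc}, where each of the $g$ lists
must have about $g\beta$ members. We do not know which side is tight.

Finally, our bounds count bits and do not grow with the length of the message. For
this reason Corollary~\ref{cor:star} does not bound the on-line complexity of
\cite{CT}, which is a ratio and allows arbitrarily long secrets. It would be
interesting to have a version of Theorem~\ref{thm:forge} in which $\beta$ is measured
relative to the length of the message.

\begin{thebibliography}{99}
\bibitem{AK} P.~Austrin, G.~Kreitz, Lower bounds for subset cover based broadcast
encryption, \emph{Africacrypt 2008}, LNCS 5023, 343--356.
\bibitem{Ber} S.~Berkovits, How to broadcast a secret, \emph{Eurocrypt 1991}.
\bibitem{BC} C.~Blundo, A.~Cresti, Space requirements for broadcast encryption,
\emph{Eurocrypt 1994}.
\bibitem{BMS} C.~Blundo, L.~A.~Frota Mattos, D.~R.~Stinson, Trade-offs between
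communication and storage in unconditionally secure schemes for broadcast encryption
and interactive key distribution, \emph{Crypto 1996}.
\bibitem{BGW} D.~Boneh, C.~Gentry, B.~Waters, Collusion resistant broadcast encryption
with short ciphertexts and private keys, \emph{Crypto 2005}.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart, \emph{Concentration Inequalities},
Oxford University Press, 2013.
\bibitem{CT} L.~Csirmaz, G.~Tardos, On-line secret sharing, \emph{Designs, Codes and
Cryptography} 63 (2012), 127--147; arXiv:1402.1368.
\bibitem{FN} A.~Fiat, M.~Naor, Broadcast encryption, \emph{Crypto 1993}.
\bibitem{IR} R.~Impagliazzo, S.~Rudich, Limits on the provable consequences of one-way
permutations, \emph{STOC 1989}.
\bibitem{KY} J.~Katz, A.~Yerukhimovich, On black-box constructions of predicate
encryption from trapdoor permutations, \emph{Asiacrypt 2009}.
\bibitem{LS} M.~Luby, J.~Staddon, Combinatorial bounds for broadcast encryption,
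\emph{Eurocrypt 1998}.
\bibitem{NNL} D.~Naor, M.~Naor, J.~Lotspiech, Revocation and tracing schemes for
stateless receivers, \emph{Crypto 2001}.
\bibitem{NR} M.~Naor, G.~N.~Rothblum, Learning to impersonate, \emph{ICML 2006}.
\bibitem{RZ} D.~Russo, J.~Zou, Controlling bias in adaptive data analysis using
information theory, \emph{AISTATS 2016}.
\bibitem{WS} Y.~Watanabe, J.~Shikata, Unconditionally secure broadcast encryption
schemes with trade-offs between communication and storage, \emph{IEICE Transactions on
Fundamentals} E99-A (2016).
\bibitem{XR} A.~Xu, M.~Raginsky, Information-theoretic analysis of generalization
capability of learning algorithms, \emph{NIPS 2017}.
\bibitem{ZY} Z.~Zhang, R.~W.~Yeung, On characterization of entropy function via
information inequalities, \emph{IEEE Transactions on Information Theory} 44 (1998),
1440--1452.
\end{thebibliography}

\end{document}
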